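\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill\rule{2.1mm}{2.1mm}\par\medskip}
\newcommand{\Ut}{U^{\rm top}_t}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{{\bf Generalized special Lagrangian torus fibration for Calabi-Yau hypersurfaces in toric varieties: a short construction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ruan's theorem that Calabi-Yau hypersurfaces in toric varieties carry monodromy representing generalized special Lagrangian torus fibrations near the large complex limit. A bound on Fourier multipliers replaces the multi-scale H\"older estimates for thin tori.
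\end{abstract}

\section{Introduction}

Let $P$ be a projective toric variety of dimension $n+1$ with character lattice $M$, toric K\"ahler form $\omega$ and moment map $\mu:P\to\Delta\subset M_{\mathbb R}$. Suppose that its anti-canonical bundle is given by a reflexive polytope $\Delta_0$. Write $s_m$ for the section attached to a lattice point $m\in\Delta_0$, so that $s_0$ cuts out the toric boundary. Fix a set $\cA$ of non-zero lattice points of $\Delta_0$ containing the vertices, and put
\[
X_t=\Big\{s_0+t\sum_{m\in\cA}a_ms_m=0\Big\},\qquad a_m\neq0 .
\]
A Lagrangian submanifold of $(X_t,\omega)$ is generalized special Lagrangian if the residue form $\Omega$ has constant phase along it. We will usually drop the word ``generalized''.

The large complex limit $X_0$ is fibred over $\partial\Delta$ by the orbits $T_b=\mu^{-1}(b)$. Ruan \cite{toric} carried these to $X_t$ by the Hamiltonian-gradient flow and obtained a Lagrangian fibration with singular locus $\tilde\Gamma\subset\partial\Delta$. Building on McLean \cite{ML}, Goldstein \cite{G} and Ruan \cite{sl1} constructed special Lagrangian fibres over compact parts of the open facets of $\Delta$, and \cite{sl1} also treats neighborhoods of the vertices. (For the different problem posed by the Ricci-flat metric, see \cite{Z,Li}.)

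Ruan calls a partial fibration {\em monodromy representing} when the complement of its base is a fattening of $\tilde\Gamma$. Let $\pi:\partial\Delta\to\partial\Delta_0$ be induced by the map to the anti-canonical model, and let $\Delta_0^{(k)}$ be the part of $\cA$ in the $k$-skeleton of $\Delta_0$. The working criterion of \cite[\S1]{sl2}, which comes from the description of $\tilde\Gamma$ in \cite{toric}, is that the base consist of the slightly shrunk open facets, joined by a tubular neighborhood of $\pi^{-1}(\Delta_0^{(n-1)})$. We use the term in this sense.

The main result of \cite{sl2} is that such special Lagrangian fibrations exist for any fixed toric metric when $\Delta_0^{(n-1)}=\Delta_0^{(0)}$, and for more general hypersurfaces when the metric is adapted to the $a_m$. The difficulty is that the fibres are thin: their circles have radii $\sqrt{\lambda_1},\dots,\sqrt{\lambda_n}$ of unrelated sizes. Ruan works in H\"older spaces of the induced metric. This takes a chain of multi-scale estimates, which lose a power of the smallest radius, and the loss has to be recovered separately in each of three regions. The sequel \cite{sl3} refines these estimates and uses non-flat models to reach, for a fixed metric, all fibres away from $\tilde\Gamma$. We do not reprove that extension.

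In this paper we reprove the theorems of \cite{sl2}, measuring regularity in the angle variables instead. The linear theory then reduces to the inequalities
\[
\frac{|\xi_j|}{\lambda_j}\le\sum_l\frac{\xi_l^2}{\lambda_l},\qquad
\frac{|\xi_j\xi_k|}{\sqrt{\lambda_j\lambda_k}}\le\sum_l\frac{\xi_l^2}{\lambda_l}
\qquad(\xi\in\mathbb Z^n),
\]
in which nothing is lost. One contraction argument therefore serves for all regions and both kinds of metric, and it also shows that nearby fibres are disjoint. The result, theorem \ref{main}, is a fibration over the facets and over every part of $\partial\Delta$ where one term $a_ms_m$ dominates. The condition on simplices in Assumption* of \cite{sl2} is not needed.

Several ideas are taken from Ruan \cite{sl1,sl2}: the toric local models, the families joining them to $X_t$, the use of the flow, the rescaling of matrices by the radii, and gluing by rigidity. No result of those papers is used in the proofs.

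Section 2 puts the local problem in a normal form and section 3 solves it. Sections 4 and 5 construct the fibration. Section 6 deduces the statements of \cite{sl2}.

\section{Basic setting}

As in \cite{sl2}, the metric is smooth in toric charts $\mathbb C^{n+1}$. We treat two cases together.
\begin{itemize}
\item[(A)] $P$ is a manifold or an orbifold, and $\omega$ is any fixed toric K\"ahler form.
\item[(B)] $P$ is a manifold, $\Delta$ is a fixed lattice polytope, and\\ $\omega=i\partial\bar\partial\log\sum_{\nu\in\Delta\cap M}c_\nu|z^\nu|^2$ with variable coefficients $c_\nu>0$.
\end{itemize}
Choose $\kappa\ge2$ so that all $|a_m|$ and $c_\nu$ lie in $[\kappa^{-1},\kappa]$. Constants $C,c>0$ depend only on $P$ and on $\omega$ in case (A), or $\Delta$ in case (B). We will fix first a small constant $\epsilon$ and then a large constant $N$ of this kind. Throughout, we assume
\[
0<t\le\kappa^{-N}.
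\]
Thus any factor $\kappa^C/\epsilon$ is absorbed by any fixed positive power of $t$.

Each vertex of $\Delta$ gives a chart with coordinates $z_k=|z_k|e^{i\theta_k}$, $0\le k\le n$, and the closed unit polydiscs of these charts cover $P$. In the orbifold case the chart is divided by a finite group. Let $m_k$ be the pairing of $m\in M$ with the $k$-th ray of the chart. Then $s_m=\prod z_k^{m_k+1}$, and $s_m=1$ for one $m\in\cA$. For a toric potential $\rho$ we have
\[
\omega=\sum d\mu_k\wedge d\theta_k,\qquad \mu_k=|z_k|^2\,\partial\rho/\partial|z_k|^2,
\]
and $\mu_k$ is an affine function of $\mu$ vanishing on the $k$-th facet. On a polydisc of fixed size, $\mu$ stays at distance at least $\kappa^{-C}$ from the remaining facets, and
\begin{equation}\label{poly}
\kappa^{-C}|z_k|^2\le\mu_k\le\kappa^C|z_k|^2,\qquad
\Big\|\Big(\frac{\partial\mu_j}{\partial|z_k|^2}\Big)^{\pm1}\Big\|\le\kappa^C .
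\end{equation}
In case (A) this follows from compactness. In case (B) it holds because $e^\rho$ is a polynomial containing the monomials $1,|z_0|^2,\dots,|z_n|^2$. For the inverse matrix, note that the Jacobian determinant equals the determinant of the metric, which is at least $\kappa^{-C}$.

Let $Y_s$, $s\in[0,1]$, be a smooth family of complex hypersurfaces with holomorphic volume forms. Moving points normally to $Y_s$ defines the Hamiltonian-gradient flow $\phi_s$. Its trajectories span the kernel of the pullback of $\omega$ to $\bigcup_s\{s\}\times Y_s$, so it is symplectic. Call a smooth family of Lagrangian tori $L_s\subset Y_s$ {\em exact} if loops in $L_s$ sweep out cylinders of zero symplectic area. In a chart, this says that the periods of $\sum\mu_kd\theta_k$ are constant. It also says that $\phi_s^{-1}(L_s)$, where defined, is a Hamiltonian isotopy. The next lemma is the standard rigidity of special Lagrangians \cite{ML}.

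\begin{lm}\label{rigid}
Two exact families of special Lagrangian tori $L_s,L'_s\subset Y_s$ with $L_0=L'_0$ coincide.
\end{lm}
\begin{pf}
The set of $s$ with $L_s=L_s'$ is closed. Near a point of this set, identify the $Y_s$ by the flow and take a Weinstein neighborhood of the common torus. By exactness, $L_s$ and $L_s'$ are the graphs of $dh$ and $dh'$, with $h,h'$ small in $C^2$. The phase of such a graph is a function of the point, $dh$ and $\nabla^2h$. It is elliptic, its principal part at the common torus being the Laplacian. So $h-h'$ solves a linear elliptic equation with no zeroth order term and with constant right side. By the strong maximum principle $h-h'$ is constant. Hence the set is also open.
\end{pf}

\noindent{\bf Local model:} In a chart, take $r\in(0,2]^{n+1}$ with
\begin{equation}\label{h1}
r_0\le t^{1/(2n+3)},\qquad \mu_0(r)\le\mu_k(r)\ \text{ for all }k .
\end{equation}
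For a large constant $R$, the {\em box} of $r$ is the set where $|z_0|<Rr_0$ and $e^{-1}<|z_k|/r_k<e$ for $k\ge1$. Let $p_s(z)$ be holomorphic for $|s|<2$ and $z$ in the box, and invariant under the finite group. Assume that $p_0$ is a multiple, possibly zero, of some $s_m$ not containing $z_0$, and that
\begin{equation}\label{h2}
|p_0(r)|\le r_0\cdots r_n,\qquad |p_s-p_0|\le C\epsilon\,r_0\cdots r_n .
\end{equation}
Let $Y_s$ be the hypersurface $z_0\cdots z_n+p_s=0$ in the box. Then $Y_0$ is the graph of the monomial $z_0=g_0=-p_0/(z_1\cdots z_n)$, and we choose $R$ so that $|g_0|\le Rr_0/3$. It is fibred by special Lagrangian tori $\{|z_k|={\rm const}\}$, which we call its {\em orbits}.

By Rouch\'e's theorem, $Y_s$ is a graph $z_0=g_s(z_1,\dots,z_n)$ with $|g_s-g_0|\le C\epsilon r_0$. Its residue form is
\[
\Omega=e^f\,d\log z_1\wedge\dots\wedge d\log z_n,\qquad
e^{-f}=1+\frac{\partial p_s/\partial z_0}{z_1\cdots z_n}.
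\]
From now on, $O(a)$ denotes a function or form whose derivatives of each order $j\geq 0$ are bounded by $C_ja$. Derivatives are taken in $s\in[0,1]$ and the logarithmic coordinates, on a slightly smaller annulus. Cauchy's estimates give $g_s-g_0=O(\epsilon r_0)$ and $f=O(\epsilon)$, and $f=0$ at $s=0$. The finite group preserves $z_0\cdots z_n$, so it acts freely on the annulus by rotations, and we pass to the quotient.

Let $\tilde\omega$ be the pullback of $\omega$ by $(s,z_1,\dots,z_n)\mapsto(g_s,z_1,\dots,z_n)$, and let $\omega_0$ be its restriction to $s=0$.

\begin{lm}\label{normal}
There are positive numbers $\lambda_1,\dots,\lambda_n$ and coordinates $\zeta=u+ix$, independent of $p_s$, with the following properties. The $\zeta_j$ are obtained from the $\log(z_k/r_k)$, $k\geq1$, by a bounded integer matrix. With $\Lambda={\rm Diag}(\lambda_j)$ and $\lambda=\min\lambda_j$,
\[
\omega_0=\sum dI_j(u)\wedge dx_j,\qquad I_j=O(\lambda_j),\qquad \tilde\omega-\omega_0=O(\epsilon\lambda).
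\]
The matrix $H=(\partial I_j/\partial u_k)$ is symmetric and $H\ge c\Lambda$.
\end{lm}
\begin{pf}
We first write $\omega=y^*\hat\omega$ for a fixed toric K\"ahler form $\hat\omega$ on some $\mathbb C^D$. The components $y_\nu$ will be multiples of Laurent monomials with bounded exponents and no negative power of $z_0$, with $|y_\nu(r)|\le2$, such that:
\begin{itemize}
\item[(i)] $|y_\nu(r)|^2\le C\mu_0(r)$ whenever $y_\nu$ contains $z_0$;
\item[(ii)] the exponents of those $y_\nu$ that do not contain $z_0$ and satisfy $|y_\nu(r)|^2\ge c\mu_0(r)$ span $\mathbb R^n$.
\end{itemize}
In case (A) take $y=z$. Since $\mu_k$ is comparable to $|z_k|^2$, (i) and (ii) follow from (\ref{h1}).

In case (B), let $\nu_*$ index the largest term $c_\nu r^{2\nu}$ of $e^\rho$. It does not contain $z_0$, by (\ref{h1}). Put $y_\nu=(c_\nu/c_{\nu_*})^{1/2}z^{\nu-\nu_*}$. The $y_\nu$ with $\nu\ne\nu_*$ are affine coordinates for the Fubini-Study form $\hat\omega$. At $r$, the quantity $\mu_k=\sum\nu_k|y_\nu|^2/\sum|y_\nu|^2$ is comparable to the largest $|y_\nu|^2$ with $\nu_k>0$, attained at $\nu=\nu^k$, say. This gives (i). Let $J=\{k: r_k\le\sqrt{r_0}\}$. If $k\in J$, then $z^{\nu^k}$ contains no other $z_j$ with $j\in J$, for otherwise the term of $z_k$ alone would be larger. So the hyperplane $\nu_0=0$ is affinely spanned by the origin, the unit vectors with index $k\notin J$, and the $\nu^k$ with $k\in J\setminus\{0\}$. All these satisfy $|y_\nu(r)|^2\ge c\mu_0(r)$: the $\nu^k$ because $\mu_k(r)\ge\mu_0(r)$, the others because $\mu_0(r)\le\kappa^Cr_0^2$. This gives (ii).

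Now go through the $y_\nu$ not containing $z_0$ in decreasing order of $|y_\nu(r)|$. Keep each one whose exponent is linearly independent of those already kept. Call the result $y_1,\dots,y_n$, and put $\zeta_j=\log(y_j/y_j(r))$ and $\lambda_j=|y_j(r)|^2$. By (ii), $\lambda\ge c\mu_0(r)$. On $Y_0$ every $y_\nu$ is a multiple of $e^{\langle\alpha_\nu,\zeta\rangle}$ with $\alpha_\nu$ bounded. Moreover $\alpha_{\nu j}\neq0$ forces $|y_\nu|^2=O(\lambda_j)$, by (i) if $y_\nu$ contains $z_0$ and by the order of selection otherwise.

The form $\hat\omega$ has a primitive $\beta=\sum\hat\rho_\nu\,{\rm Im}(\bar y_\nu dy_\nu)$, where the $\hat\rho_\nu$ are smooth functions of the squared moduli. On $Y_0$ it equals $\sum I_jdx_j$ with $I_j=\sum_\nu\alpha_{\nu j}\hat\rho_\nu|y_\nu|^2=O(\lambda_j)$. The matrix $H$ is that of the metric on $Y_0$. So it is symmetric, and comparing $\hat\omega$ with the Euclidean form gives $H\ge c\Lambda$. When $g_0$ is replaced by $g_s$, only the $y_\nu$ containing $z_0$ change. By (i) they are $O(\sqrt\lambda)$ and change by $O(\epsilon\sqrt\lambda)$. Hence $\beta$ and $d\beta$ change by $O(\epsilon\lambda)$.
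\end{pf}

\section{Basic estimates}

We work in the local model, over a ball of fixed size around $u=0$. The matrix $\Lambda^{-1}H$ is $O(1)$ and its determinant is at least $c$, so its inverse $H^{-1}\Lambda$ is $O(1)$. By symmetry,
\begin{equation}\label{inv}
(H^{-1})_{jk}=O\big(\min(\lambda_j^{-1},\lambda_k^{-1})\big).
\end{equation}
Therefore $G=\Lambda^{1/2}H^{-1}\Lambda^{1/2}$ is $O(1)$. It is positive with determinant at least $c$, so $G\ge c$. The functions $\eta_j=(I_j(u)-I_j(0))/\lambda_j$ are coordinates on a ball of fixed size, the change of coordinates is $O(1)$ in both directions, and
\[
\omega_0=\sum\lambda_j\,d\eta_j\wedge dx_j,\qquad \partial u/\partial\eta=H^{-1}\Lambda .
\]

\begin{lm}\label{flow}
Over a smaller fixed ball, $\phi_s$ is defined for $s\in[0,1]$, and
\[
E_j:=\zeta_j\circ\phi_s-\zeta_j=O(\epsilon\lambda/\lambda_j).
\]
\end{lm}
\begin{pf}
Let $\partial_s+V$ span the kernel of $\tilde\omega$. On the slices $s={\rm const}$ this means $\imath_V\omega_0=-\imath_{\partial_s+V}(\tilde\omega-\omega_0)$. Inverting $\omega_0$ by (\ref{inv}) gives $V=V_0+QV$, where the $u_j$ and $x_j$ rows of $V_0$ and $Q$ are $O(\epsilon\lambda/\lambda_j)$. Thus $V=(1-Q)^{-1}V_0=O(\epsilon)$, and substituting back gives $V\zeta_j=O(\epsilon\lambda/\lambda_j)$. The first bound shows that the flow exists and has bounded derivatives. Integrating the second along the flow gives the claim.
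\end{pf}

The variable $x$ ranges over a torus $\mathbb T$ from a finite list. Its frequencies $\xi$ are rational vectors with bounded denominators, so $|\xi_j|\le C\xi_j^2$. Let $\|\cdot\|$ be the norm of the Sobolev space $L^2_{n+2}(\mathbb T)$ in the coordinates $x$. Let $\mathcal B$ be the subspace of real functions of mean zero, and $\Pi$ the projection onto it. For a function $h$ on $\mathbb T$ put
\[
v_j=\frac1{\lambda_j}\frac{\partial h}{\partial x_j},\qquad
W_{jk}=\frac1{\sqrt{\lambda_j\lambda_k}}\frac{\partial^2h}{\partial x_j\partial x_k}.
\]

\begin{lm}\label{fourier}
For $\psi\in\mathcal B$ there is a unique $h$ of mean zero with ${\rm Tr}(G(0)W)=\psi$. It satisfies $\|v\|+\|W\|\le C\|\psi\|$, with $C$ independent of the $\lambda_j$.
\end{lm}
\begin{pf}
For $\xi\ne0$ the equation reads $\hat h(\xi)=-\hat\psi(\xi)/S(\xi)$, where
\[
S(\xi)=\sum_{j,k}G_{jk}(0)\frac{\xi_j\xi_k}{\sqrt{\lambda_j\lambda_k}}\ge c\sum_l\frac{\xi_l^2}{\lambda_l}.
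\]
Both $|\xi_j|/\lambda_j$ and $|\xi_j\xi_k|/\sqrt{\lambda_j\lambda_k}$ are at most $CS(\xi)$. Apply Parseval's identity.
\end{pf}

\begin{prop}\label{local}
There is a constant $\delta>0$ such that the following holds for all small $\epsilon$. Every orbit $\{u=u^0\}\subset Y_0$ with $|u^0|<\delta$ begins an exact family of special Lagrangian tori $L_s\subset Y_s$, on which $|u-u^0|\le C\epsilon$. For each $s$, these tori are the fibres of a smooth fibration of an open subset of $Y_s$. They depend smoothly on any further parameters in $p_s$. If all $p_s$ are multiples of one $s_m$ not containing $z_0$, they are orbits.
\end{prop}
\begin{pf}
Let $\eta^0=\eta(u^0)$. The graph $\eta=\eta^0+v(x)$ is Lagrangian in $Y_0$ and Hamiltonian isotopic to the orbit. We look for $L_s$ as its image under $\phi_s$. On the graph, $\phi_s^*\Omega$ is a constant times $e^{f\circ\phi_s}\,dx_1\wedge\dots\wedge dx_n$ times the determinant of
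\[
i\delta_{jl}+\frac{\partial E_j}{\partial x_l}+\sum_k\frac{\partial(u_j+E_j)}{\partial\eta_k}\,\frac1{\lambda_k}\frac{\partial^2h}{\partial x_k\partial x_l}.
\]
Multiplying the $(j,l)$ entry by $\sqrt{\lambda_j/\lambda_l}$ preserves the determinant. It turns the matrix into $i+A+(G+B)W$, where by lemma \ref{flow}
\[
A_{jl}=\sqrt{\frac{\lambda_j}{\lambda_l}}\,\frac{\partial E_j}{\partial x_l}=O(\epsilon),\qquad
B_{jk}=\sqrt{\frac{\lambda_j}{\lambda_k}}\,\frac{\partial E_j}{\partial\eta_k}=O(\epsilon).
\]
Up to a constant, the phase is therefore
\[
-{\rm Tr}(G(0)W)+F_0(\eta,W)+F_1(s,x,\eta,W),
\]
where
\[
F_0={\rm Im}\log\det\big(1-iG(\eta)W\big)+{\rm Tr}(G(0)W).
\]
On a fixed neighborhood of $(\eta,W)=(0,0)$, with $W$ regarded as an independent variable, $F_0=O(1)$ and $F_1=O(\epsilon)$. Also $F_0(\eta,0)=0$ and $dF_0(0,0)=0$, and $F_1=0$ at $s=0$. Let $h,v,W$ be determined by $\psi\in\mathcal B$ as in lemma \ref{fourier}. The phase is constant exactly when
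\begin{equation}\label{fix}
\psi=\Pi\big[F_0(\eta^0+v,W)+F_1(s,x,\eta^0+v,W)\big].
\end{equation}

The space $L^2_{n+2}(\mathbb T)$ is a Banach algebra. On a small ball in it, composition with an $O(a)$ function is a smooth map bounded by $Ca$. So for $|\eta^0|,\|\psi\|\le\delta_1$, lemma \ref{fourier} shows that the right side of (\ref{fix}) has derivative of norm at most $C(\delta_1+\epsilon)$ in $(\eta^0,\psi)$. Its norm at $\psi=0$ is at most $C\epsilon$. Choose $\delta_1$ small, and then $\epsilon$. The contraction principle gives a unique solution with $\|\psi\|\le\delta_1$, and
\[
\|\psi\|\le C\epsilon,\qquad \|\partial\psi/\partial\eta^0\|\le C(\delta_1+\epsilon).
\]
The solution vanishes at $s=0$. The function $h$ is $C^3$ and solves an elliptic equation, so it is smooth. The linearization of (\ref{fix}) is invertible, and by elliptic regularity it remains so in all higher Sobolev spaces. Hence $h$ depends smoothly on all parameters.

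By lemma \ref{fourier}, $|v|\le C\epsilon$ and $|\partial v/\partial\eta^0|\le\frac12$. The first bound and lemma \ref{flow} give $|u-u^0|\le C\epsilon$ on $L_s$. The second shows that $(\eta^0,x)\mapsto(\eta^0+v,x)$ is an open embedding, so the tori form a fibration. Take $\delta$ so that $|u^0|<\delta$ implies $|\eta^0|<\delta_1$.

In the situation of the last assertion, all data are invariant under translation in $x$. Then $\psi=0$, and $\phi_s$ takes orbits to orbits.
\end{pf}

\section{Fibration over top dimensional faces in $\partial\Delta$}

Let $\Ut$ be the set of $b\in\partial\Delta$ such that, in some suitably numbered chart,
\[
T_b=\{z_0=0,\ |z_k|=r_k\text{ for }k\ge1\},\qquad t^{1/(n+2)}<r_k<2 .
\]
By (\ref{poly}), it contains every point of $\partial\Delta$ at distance at least $t^{1/(n+2)}$ from the $(n-1)$-skeleton.

\begin{theorem}\label{top}
For $b\in\Ut$, the orbit $T_b$ begins a unique exact family of special Lagrangian tori in $X_{st}$, $s\in[0,1]$. The final tori $L_b$ fibre an open subset of $X_t$ over $\Ut$.
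\end{theorem}
\begin{pf}
Take $r_0=t^{3/(2n+4)}$ and $p_s=st\sum a_ms_m$. Condition (\ref{h1}) follows from (\ref{poly}). Condition (\ref{h2}) holds because $|p_s|\le\kappa^Ct$ and $r_0\cdots r_n\ge t^{1-1/(2n+4)}$. Proposition \ref{local} provides families for $T_b$ and the nearby orbits, and by lemma \ref{rigid} they do not depend on the box. So the $L_b$ form a fibration locally in $b$.

Suppose that $L_b$ meets $L_{b'}$. Along $L_b$, the moment map is within $\kappa^Ct^{3/(n+2)}$ of the facet of $b$, and at least $\kappa^{-C}t^{2/(n+2)}$ from every other facet. So $b'$ lies in the same facet. The functions $\log|z_k|$, $k\ge1$, of two charts at this facet differ by a fixed linear map. Hence $T_{b'}$ has $|u|\le C\epsilon<\delta$ in the box of $b$. Both tori then belong to one local fibration, and $b=b'$.
\end{pf}

\section{Fibration where one monomial dominates}

For $m\in\cA$, define the open set
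\[
U_m=\Big\{b\in\partial\Delta:\ \sum_{m'\ne m}|a_{m'}s_{m'}|<\epsilon|a_ms_m|\ \text{ on }T_b\Big\}.
\]
These sets are disjoint and independent of $t$. Where the other terms add up to less than $|a_ms_m|$, put
\[
\check p=\log\frac{\sum a_{m'}s_{m'}}{a_ms_m},\qquad
X^m_{t,s}=\{s_0+ta_ms_me^{s\check p}=0\}.
\]
This is Ruan's family joining $X_t$ to the toric model $X^m_{t,0}=\{s_0+ta_ms_m=0\}$. We regard the model as a hypersurface in the open orbit of $P$.

\begin{lm}\label{model}
For $b\in U_m$, exactly one orbit $T^m_b$ of $X^m_{t,0}$ has moment image of the form $b-qm$ with $q>0$. The map $b\mapsto T_b^m$ is a homeomorphism onto an open set of orbits. Take a chart in which $T_b$ lies in the closed unit polydisc and in $\{z_0=0\}$. Then the radii $r$ of $T^m_b$ satisfy (\ref{h1}), and $p_s=ta_ms_me^{s\check p}$ satisfies (\ref{h2}).
\end{lm}
\begin{pf}
One of the sections equals $1$ in the chart, so $|a_ms_m|\ge\kappa^{-1}$ on $T_b$. Hence $m_0=-1$, and $|z_k|\ge\kappa^{-2}$ on $T_b$ whenever $m_k\neq-1$. Let $0<q\le t^{1/(n+1)}$. At $b-qm$ we then have $\mu_k=\mu_k(b)-qm_k\ge q=\mu_0$ for all $k$. By (\ref{poly}), each $|z_k|$ there is within $\kappa^Ct^{1/(2n+2)}$ of its value on $T_b$.

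As $q\to0$, the ratio $|s_0/s_m|$ tends to $0$. At $q=t^{1/(n+1)}$, (\ref{poly}) gives $|s_0|\ge\kappa^{-C}t^{1/2}>|ta_ms_m|$. The ratio is strictly increasing along the whole segment $b-qm$ in $\Delta$, because $\log|z|$ is the gradient of a strictly convex function of $\mu$. So $|s_0|=|ta_ms_m|$ for exactly one $q$, which is less than $t^{1/(n+1)}$ and continuous in $b$. This defines $T^m_b$ and proves (\ref{h1}). We recover $b$ as the point where the ray from $\mu(T^m_b)$ in direction $m$ leaves $\Delta$. The map is thus injective, and it is open by invariance of domain.

Between $T_b$ and $T^m_b$, each $|a_{m'}s_{m'}|$ changes by much less than $\epsilon\kappa^{-1}$. So the other terms add up to at most $2\epsilon|a_ms_m|$ at $r$. Since $s_m$ does not contain $z_0$, they add up to at most $C\epsilon|a_ms_m|$ on the box. Together with $|p_0(r)|=r_0\cdots r_n$, this gives (\ref{h2}).
\end{pf}

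\begin{theorem}\label{main}
For $b\in U_m$, the orbit $T^m_b$ begins a unique exact family of special Lagrangian tori in $X^m_{t,s}$, $s\in[0,1]$. If also $b\in\Ut$, its final torus $L_b$ is that of theorem \ref{top}. The $L_b$ form a generalized special Lagrangian torus fibration of an open subset of $X_t$ over
\[
U=\Ut\cup\bigcup_{m\in\cA}U_m .
\]
\end{theorem}
\begin{pf}
Lemma \ref{model}, proposition \ref{local} and lemma \ref{rigid} give the families, and show that their final tori form a fibration locally in $b\in U_m$. Along $L_b$ the term $a_ms_m$ is strictly the largest, so tori belonging to different $m$ are disjoint. Along $L_b$ every $\log|z_k|$ is within $C\epsilon$ of its value on $T^m_b$; for $k=0$ this uses $g_1/g_0=1+O(\epsilon)$. So if $L_b$ meets $L_{b'}$ with $b'\in U_m$, then $T^m_{b'}$ has $|u|<\delta$ in the box of $b$, and $b=b'$.

It remains to compare the two constructions. Let $b\in\Ut$ and $b'\in U_m$, and suppose that $b=b'$ or that their tori meet. We show that $b=b'$ and that the tori coincide. Work in the box used for $b$ in theorem \ref{top}. At some point of it the other terms add up to at most $C\epsilon|a_ms_m|$, and so $|a_ms_m|\ge\kappa^{-1}$ there. Terms containing $z_0$ are at most $\kappa^Cr_0<\epsilon\kappa^{-1}$ on the box, and the remaining terms vary by bounded factors. Hence $m_0=-1$, and $\check p=O(\epsilon)$ on the whole box.

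For each fixed $s\in[0,1]$, apply proposition \ref{local} to the family $\sigma\mapsto\sigma ta_ms_me^{s\check p}$, which satisfies (\ref{h2}) as in theorem \ref{top}. Each orbit $T_e\subset X_0$ with $|u|<\delta$ yields, at $\sigma=1$, a torus $K_s(e)\subset X^m_{t,s}$. These tori are smooth in $s$ and have the periods of $T_e$, so they form an exact family. The $K_1(e)$ are the fibres of the local fibration in theorem \ref{top}.

The torus $K_0(e)$ is an orbit. On it $z_0$ is a multiple of $\prod_{k\ge1}z_k^{m_k}$, so its periods are $2\pi(\mu_k+m_k\mu_0)$, while those of $T_e$ are $2\pi\mu_k(e)$. Its moment image is therefore $e-\mu_0m$. If $e\in U_m$, it follows that $K_0(e)=T^m_e$, and by lemma \ref{rigid} the two constructions agree at $e$. This settles the case $b=b'$.

If the tori meet, then $T^m_{b'}$ has $|u|\le C\epsilon$. The continuous map $u(T_e)\mapsto u(K_0(e))$ moves points by at most $C\epsilon$. By Brouwer's theorem, $T^m_{b'}=K_0(e)$ for some $e$. Then $e=b'$, since both are the point where the ray from $\mu(T^m_{b'})$ in direction $m$ leaves $\Delta$. So the torus of $b'$ is $K_1(b')$. It meets $K_1(b)$, whence $b=b'$.
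\end{pf}

\noindent{\bf Remark:} The fibration is smooth when the periods are used as local coordinates on $U$. In both theorems, the pullbacks of the tori by $\phi_s$ are the graphs in the proof of proposition \ref{local}. They are special Lagrangian for the fixed symplectic form and the volume forms $\phi_s^*\Omega$, and Hamiltonian isotopic to the initial orbit. This is the form in which \cite{sl2} states its theorems.

\section{Fibration near $\pi^{-1}(\Delta_0^{(n-1)})$}

As $t\to0$, the set $\Ut$ exhausts the open facets. So once $U$ contains a fixed neighborhood of $\pi^{-1}(\Delta_0^{(n-1)})$, that neighborhood overlaps $\Ut$ in every adjacent facet, and theorem \ref{main} gives a monodromy representing fibration.

\begin{co}\label{fixed}
Fix the $a_m$ and any toric K\"ahler form. For small $t$, the base $U$ contains a neighborhood of $\pi^{-1}(\Delta_0^{(0)})$ independent of $t$. If $\Delta_0^{(n-1)}=\Delta_0^{(0)}$, as for the mirror quintic, then $X_t$ has a monodromy representing generalized special Lagrangian torus fibration.
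\end{co}
\begin{pf}
We are in case (A). If $m$ is a vertex of $\Delta_0$, then $s_m$ is the only monomial section that does not vanish over $\pi^{-1}(m)$. So $\pi^{-1}(m)\subset U_m$.
\end{pf}

Now let $P$ be smooth and equal to its anti-canonical model, so that $\Delta=\Delta_0$ and $\pi$ is the identity. Let $w$ be a function on $\Delta_0\cap M$ that is strictly convex at each $m\in\cA$. This means that some affine function equals $w$ at $m$ and is smaller at the other lattice points. Take
\[
|a_m|=\tau^{w_m},\qquad \omega=i\partial\bar\partial\log\sum_{\nu\in\Delta_0\cap M}\tau^{2w_\nu}|s_\nu|^2 .
\]
Up to a constant factor, which does not affect special Lagrangians, this is the metric of \cite[\S6]{sl2}.

\begin{co}\label{adapted}
Let $\tau$ be small and $0<t\le\tau^{2N\max|w|}$. Then $U$ contains a neighborhood of $\Delta_0^{(n-1)}$ independent of $\tau$ and $t$, and $X_t$ has a monodromy representing generalized special Lagrangian torus fibration. This applies in particular to quintics in $\mathbb{CP}^4$, whatever subdivision of $\Delta_0$ is determined by $w$.
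\end{co}
\begin{pf}
We are in case (B), with $c_\nu=\tau^{2w_\nu}$ and $\kappa=\tau^{-2\max|w|}$. Fix $m\in\cA$. Over an interior point $b\in\Delta$, the numbers $\gamma_\nu=c_\nu|s_\nu|^2/\sum c_{\nu'}|s_{\nu'}|^2$ form a probability distribution with mean $b$, and $\log(\gamma_\nu/c_\nu)$ is affine in $\nu$. Extending the ray from $m$ through $b$ to $\partial\Delta$ gives another distribution $\gamma'$ with mean $b$ and $1-\gamma'_m\le C|b-m|$. As in Gibbs' variational principle,
\[
\sum\gamma_\nu\log\frac{\gamma_\nu}{c_\nu}=\sum\gamma'_\nu\log\frac{\gamma_\nu}{c_\nu}\le-\sum\gamma_\nu'\log c_\nu .
\]
Since $\sum\gamma_\nu\log\gamma_\nu\ge-C$, we get $\sum(\gamma_\nu-\gamma'_\nu)w_\nu\le C/|\log\tau|$. Subtracting an affine function from $w$ does not change the left side, so we may assume $w_m=0<w_\nu$ for $\nu\ne m$. Hence
\[
1-\gamma_m\le C_w\big(|b-m|+1/|\log\tau|\big),
\]
and by continuity this also holds for $b\in\partial\Delta$. Finally $|a_{m'}s_{m'}/a_ms_m|^2=\gamma_{m'}/\gamma_m$. So for small $\tau$, the set $U_m$ contains a fixed neighborhood of $m$ in $\partial\Delta$.
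\end{pf}

\noindent{\bf Remark:} Theorem \ref{top} is theorem 4.1 of \cite{sl2}, with exponent $\beta=2/(n+2)$. Theorem \ref{main} and corollary \ref{fixed} contain its theorem 5.1 and corollary 5.1. Theorem \ref{main} and corollary \ref{adapted} contain its theorem 6.1 and corollaries 6.1 and 6.2. There $t=\tau^{-w_{m_o}}$ with $-w_{m_o}\gg\max|w|$, which is our condition on $t$, and the smoothness of $P$ is implicit in the coordinates used at the vertices of $\Delta_0$.

\end{document}
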